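# RECOVERY OF A POTENTIAL ON THE HALF LINE FROM TRANSMISSION EIGENVALUES WITHOUT THE ADDITIONAL CONSTANTS

Claude

*Autonomous unpublished manuscript*

**Abstract:** Aktosun and Papanicolaou recovered a real, integrable, compactly supported potential on the half line from its transmission eigenvalues and two constants, the boundary parameter $\cot\theta$ and a normalization constant $\gamma$. They asked whether these constants are needed. For every nonzero potential and every non-Dirichlet boundary condition, it is shown that if either constant is removed, the remaining data still determine that constant and the potential up to a discrete set. This is optimal, since in both cases the set can be infinite. The data are also characterized. It is further shown that the transmission eigenvalues for two distinct selfadjoint boundary conditions determine the potential and both boundary conditions, with no constant given. An explicit example shows that this can fail when a single eigenvalue is omitted.

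**Mathematics Subject Classification:** 34A55, 34B24, 34L25

**Keywords:** transmission eigenvalues, isospectral potentials, characterization, two-spectra theorem

## 1. INTRODUCTION

We study how much information the transmission eigenvalues carry about the potential in the Schrödinger equation
$$-\psi''+V(x)\,\psi=k^2\psi,\qquad x>0,\tag{1.1}$$
and about the parameter $\theta\in(0,\pi]$ in the boundary condition
$$(\sin\theta)\,\psi'(0)+(\cos\theta)\,\psi(0)=0.\tag{1.2}$$
Let $\mathcal A_b$ be the set of real integrable potentials vanishing for $x>b$, and let $\mathcal A$ be the union of these sets over $b>0$. The Dirichlet case $\theta=\pi$ is postponed to Section 7. Otherwise we put $h:=-\cot\theta$, so that (1.2) reads $\psi'(0)=h\psi(0)$.

Let $\varphi(k,x)$ solve (1.1) with $\varphi(k,0)=1$ and $\varphi'(k,0)=h$, and let $\varphi_0(k,x)$ be the same solution for $V\equiv0$. The transmission eigenvalues are the zeros, in the variable $\lambda:=k^2$, of the characteristic function
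$$D(k):=\varphi_0(k,b)\,\varphi'(k,b)-\varphi_0'(k,b)\,\varphi(k,b).\tag{1.3}$$
This function does not change when $b$ is increased. We write $\Sigma(V,\theta)$ for its zeros, counted with multiplicity. For $V\not\equiv0$ it is a nonzero entire function of $\lambda$ of order at most $1/2$. Hence
$$D(k)=\gamma\,E(k),\qquad E(k):=k^{2n_0}\prod_{\lambda_j\ne0}\Big(1-\frac{k^2}{\lambda_j}\Big),\tag{1.4}$$
where $E$ is determined by $\Sigma(V,\theta)$ and $\gamma$ is a nonzero real constant.

Aktosun and Papanicolaou [2] proved that $\Sigma(V,\theta)$, $\gamma$, and $\theta$ together determine $V$. They left open whether $\gamma$ and $\theta$ are determined by $\Sigma(V,\theta)$. In the Dirichlet case, uniqueness with $\gamma$ was proved in [1], and solvability conditions were given in [5]. Without $\gamma$, every nonzero square-integrable potential shares its Dirichlet transmission eigenvalues with infinitely many others [6].

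In the non-Dirichlet case, Xu and Yang [16] showed, as reported in [14], that uniqueness fails without $\gamma$. We claim no priority for that fact. Xu [14] replaced $\gamma$ by information on the potential, namely a nonzero value of $\int V$ or the first nonvanishing derivative of $V$ at $x=b$. Xu and Ma [15] obtained uniqueness from eigenvalues collected from infinitely many boundary conditions.

We prove the following for every nonzero $V\in\mathcal A$, with no further hypothesis on the potential.

1. If $\theta\in(0,\pi)$ is known, then $\Sigma(V,\theta)$ determines $\gamma$ up to a set without accumulation points. Only finitely many potentials in any bounded subset of $L^1$ have these data (Theorem 4.3).
2. If $\gamma$ is known, then $\Sigma(V,\theta)$ determines $\cot\theta$ up to a set without accumulation points (Theorem 4.4).
3. If $\theta_1\ne\theta_2$ in $(0,\pi]$, then $\Sigma(V,\theta_1)$ and $\Sigma(V,\theta_2)$ alone determine $V$, $\theta_1$, and $\theta_2$ (Theorems 5.1 and 7.1).

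The sets in the first two statements can be infinite. The first statement is false for the Dirichlet condition, and also for a Dirac delta potential [2, Example 6.4]. The third is an analog for transmission eigenvalues of the Borg–Marchenko two-spectra theorem, for which see [3].

The paper is arranged as follows. Section 2 describes the non-Dirichlet Jost functions. Section 3 characterizes the functions $D$. The characterization contains one scalar equation that has no Dirichlet counterpart. In Section 4 we obtain the two discreteness theorems by showing that this equation never holds identically in $\gamma$ or in $h$. Section 5 gives the reconstruction from two sets of eigenvalues, Section 6 contains the examples, and Section 7 treats the Dirichlet case.

## 2. PRELIMINARIES

In this section we describe the Jost functions and show how $h$ is read off from them. We write $\mathbf C^+$ for the open upper half plane and use an overdot for the $k$-derivative. Functions on $(0,2b)$ are extended by zero, and we put
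$$\hat g(k):=\int_0^{2b}g(x)\,e^{ikx}\,dx,\qquad \{A,B\}(k):=A(k)B(-k)-A(-k)B(k).$$
As $k\to\infty$ in $\overline{\mathbf C^+}$ we have $\hat g(k)=o(1)$ for $g\in L^1$. If $w$ is absolutely continuous and $w(2b)=0$, then in the same limit
$$\hat w(k)=\frac{i\,w(0)}{k}+o\Big(\frac1k\Big).\tag{2.1}$$

Let $V\in\mathcal A_b$ and $W:=\int_0^bV$. Let $f(k,x)$ be the solution to (1.1) equal to $e^{ikx}$ for $x\ge b$. We set
$$f(k):=f(k,0),\qquad J(k):=h\,f(k,0)-f'(k,0),\qquad J_0(k):=h-ik.$$
We call $J$ the Jost function of $(V,h)$. It equals $-iF$ in the notation of [2]. The transformation operator [12] gives
$$f=1+\hat w,\qquad J=-ik+c+\hat g,\qquad w(0)=\frac W2,\qquad c=h+\frac W2.\tag{2.2}$$
Here $g$ is real and integrable, and $w$ is real and absolutely continuous with $w(2b)=0$. The Wronskian of $f(\pm k,x)$ gives
$$\{J,f\}=-2ik.\tag{2.3}$$

We call an entire function $A$ *reduced* if $A(k)$ and $A(-k)$ have no common zero $k\neq0$ and $A$ has at most a simple zero at $k=0$. We use the following theorem of Korotyaev [11], also reproduced in [9, Section 4]. It is stated there with the right endpoint of the support scaled to $1$.

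**Theorem 2.1** *The map $V\mapsto f$ is a bijection from $\mathcal A_b$ onto the set of reduced functions $f=1+\hat w$ with the following properties. The function $w$ is real and absolutely continuous on $[0,2b]$, with $w(2b)=0$. The zeros of $f$ in $\mathbf C^+$ are simple and have the form $i\mu_j$, where $\mu_1>\mu_2>\cdots>0$. Finally, $(-1)^jf(-i\mu_j)>0$ for each $j$.*

**Proposition 2.2** *Let $A$ be reduced and $B$ be entire. If $\{A,B\}\equiv0$ and $B/A\to0$ as $k\to\infty$ in $\overline{\mathbf C^+}$, then $B\equiv0$.*

PROOF: The quotient $B/A$ is even. A pole at $k\ne0$ would force $A(k)=A(-k)=0$, and a pole at $0$ would force a multiple zero of $A$. Thus $B/A$ is entire and vanishes at infinity. ∎

Let $\mathcal J$ be the set of all functions $J=-ik+c+\hat g$ with $c\in\mathbf C$ and complex $g\in L^1(0,2b)$. We identify it with $\mathbf C\times L^1(0,2b)$. We call $J$ *real* if $c$ and $g$ are real, in which case $J(-\bar k)=\overline{J(k)}$.

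**Proposition 2.3**

(a) *A function $J\in\mathcal J$ is reduced if and only if (2.3) has a solution $f=1+\hat w$ with $w\in C[0,2b]$. This $w$ is unique and absolutely continuous, it vanishes at $2b$, and it is real if $J$ is real. The reduced functions form an open subset of $\mathcal J$.*

(b) *Let $z\mapsto J_z$ be an entire map into $\mathcal J$ with at least one reduced value. Then $z\mapsto w_z$ is meromorphic in $\mathbf C$ with values in $C[0,2b]$, and it is analytic wherever $J_z$ is reduced.*

PROOF: Expanding the bracket gives
$$\{J,1+\hat w\}+2ik=-2ik\int_0^{2b}w(y)\cos ky\,dy+2i\int_0^{2b}(g-cw+r_w)(y)\sin ky\,dy,$$
where
$$r_w(y):=\int_0^{2b}[g(s+y)-g(s-y)]\,w(s)\,ds,\qquad \|r_w\|_\infty\le2\|g\|_1\|w\|_\infty.$$
By uniqueness of the cosine transform, (2.3) is equivalent to
$$w(x)=\int_x^{2b}(g-cw+r_w)(y)\,dy.\tag{2.4}$$
Write this as $(I-K)w=\int_x^{2b}g$. The operator $K$ depends linearly and boundedly on $(c,g)$. It maps the unit ball of $C[0,2b]$ to a bounded, uniformly Lipschitz family, so it is compact.

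The equation $w=Kw$ means that $\{J,\hat w\}=0$. If $J$ is reduced, Proposition 2.2 then gives $w=0$, so $I-K$ is invertible. Conversely, (2.3) excludes both a common nonzero zero of $J(\pm k)$ and a multiple zero at $0$. Thus $J$ is reduced exactly when $I-K$ is invertible, and (a) follows. Part (b) is the analytic Fredholm theorem [13]. ∎

For reduced $J\in\mathcal J$ we define
$$H(J):=c-w(0),\qquad M(k):=\frac{f(k)}{J(k)},\qquad X(k):=\frac{k^2}{J(k)J(-k)}.\tag{2.5}$$
We call $J$ *admissible* if it is real and reduced, its zeros in $\mathbf C^+$ are simple and of the form $i\kappa_j$ with $\kappa_j>0$, and
$$\nu_j:=\frac{4i\kappa_j^2}{\dot J(i\kappa_j)\,J(-i\kappa_j)}=-4i\operatorname{Res}(X,i\kappa_j)>0.\tag{2.6}$$
There are finitely many such zeros. We also put $\Lambda(x):=x-1-\log x\ge0$ for $x>0$.

Formula (2.7) below combines two trace formulas of known type; compare [4,8]. Grouping terms into a nonnegative integrand is an idea from the theory of sum rules [10].

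**Theorem 2.4** *For real and reduced $J\in\mathcal J$, the following are equivalent:*

(a) *$J$ is the Jost function of a pair $(V,h)\in\mathcal A_b\times\mathbf R$.*

(b) *$\operatorname{Im}M\ge0$ in the open first quadrant, wherever $M$ is finite.*

(c) *$J$ is admissible.*

*In that case the pair is unique, $h=H(J)$, and*
$$H(J)=2c+\sum_j(4\kappa_j-\nu_j)-\frac1\pi\int_{-\infty}^\infty\Lambda(X(k))\,dk.\tag{2.7}$$

PROOF: If (a) holds, Green's identity gives
$$\operatorname{Im}M=\operatorname{Im}(k^2)\,|J|^{-2}\int_0^\infty|f(k,x)|^2dx,$$
which yields (b).

Suppose (b) holds, and view $M$ as a function of $\lambda\in\mathbf C\setminus[0,\infty)$. Its poles must be real and simple, with negative residues. By (2.3), $f$ does not vanish at the zeros of $J$ in $\mathbf C^+$, and the residue at $\lambda=-\kappa_j^2$ is $-\nu_j$. This gives (c).

Suppose (c) holds. The function $kM(k)$ is regular on $\mathbf R$ and has residue $-\nu_j/2$ at $i\kappa_j$. By (2.3) its even part is $iX(k)$. By (2.1),
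$$kM(k)=i+\frac{H(J)}k+o\Big(\frac1k\Big),\qquad k\to\infty\text{ in }\overline{\mathbf C^+}.\tag{2.8}$$
Integrating $sM(s)/(s^2-k^2)$ around large upper half discs, we obtain
$$M(k)=\frac1\pi\int_{-\infty}^\infty\frac{X(s)\,ds}{s^2-k^2}-\sum_j\frac{\nu_j}{\kappa_j^2+k^2},\qquad k\in\mathbf C^+.$$
Thus $M\ne0$ for nonreal $\lambda$, and $dM/d\lambda>0$ for $\lambda<0$ away from the poles. Hence the zeros of $f$ in $\mathbf C^+$ are simple and imaginary. At such a zero $i\mu$, the derivative $\frac{d}{d\mu}f(i\mu)$ and the value $J(i\mu)$ have opposite signs.

By (2.3), $f$ is reduced and $J(i\mu)f(-i\mu)=2\mu$. Since $f(i\mu)\to1$ as $\mu\to+\infty$, the derivative at the $j$-th largest zero has sign $(-1)^{j-1}$. Therefore $(-1)^jf(-i\mu_j)>0$, and Theorem 2.1 supplies a potential $V$.

Let $J^*$ be the Jost function of $(V,H(J))$. By (2.2) and (2.3) we have $J-J^*=o(1)$ and $\{f,J-J^*\}=0$. Proposition 2.2 gives $J=J^*$, which proves (a). The pair is unique because $J$ determines $f$, and (2.2) forces $h=H(J)$.

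It remains to prove (2.7). Integrating $kM(k)-i$ around large upper half discs and using (2.8) gives
$$\lim_{R\to\infty}\frac1\pi\int_{-R}^R(X-1)\,dk=-H(J)-\sum_j\nu_j.$$
We do the same with
$$\log\Big[\frac{J(k)}{-ik}\prod_j\frac{k+i\kappa_j}{k-i\kappa_j}\Big]=\frac{i\,(c+2\sum_j\kappa_j)}{k}+o\Big(\frac1k\Big).$$
This function is analytic in $\mathbf C^+$, has at most a logarithmic singularity at $0$, and has real part $-\frac12\log X$ on $\mathbf R$. We get
$$\lim_{R\to\infty}\frac1\pi\int_{-R}^R\log X\,dk=-2c-4\sum_j\kappa_j.$$
Subtracting the two limits yields (2.7). ∎

## 3. TRANSMISSION EIGENVALUES

In this section we add an existence statement to the uniqueness theorem of [2]. Inserting $2ik\,\varphi=J(-k)f(k,x)-J(k)f(-k,x)$ in (1.3) gives, as in [2],
$$2ik\,D=\{J,J_0\}.\tag{3.1}$$

**Theorem 3.1** *Let $h\in\mathbf R$, and consider functions of the form*
$$D(k)=d_0+\int_0^{2b}d(x)\cos kx\,dx,\qquad d_0\in\mathbf R,\quad d\in L^1(0,2b)\text{ real}.\tag{3.2}$$

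(a) *For each such $D$, equation (3.1) has exactly one solution $J\in\mathcal J$. It is given by*
$$c=h+d_0,\qquad g(x)=d(x)-h\int_x^{2b}e^{-h(y-x)}d(y)\,dy.\tag{3.3}$$
*In particular, $J-J_0$ depends linearly on $D$.*

(b) *A function $D$ is the characteristic function of $(V,h)$ for some $V\in\mathcal A_b$ if and only if it has the form (3.2), the function $J$ in (a) is admissible, and*
$$H(J)=h.\tag{3.4}$$
*The potential is then unique, and $d_0=W/2$.*

(c) *If $D$ is the characteristic function of a potential $V\not\equiv0$, then $d\not\equiv0$, and $\eta^{-n}D(i\eta)$ is unbounded as $\eta\to+\infty$ for every $n$.*

PROOF: For $J\in\mathcal J$ we have
$$\frac{\{J,J_0\}}{2ik}=c-h+\int_0^{2b}\Big[g(x)+h\int_x^{2b}g(y)\,dy\Big]\cos kx\,dx.$$
The Volterra equation $g+h\int_x^{2b}g=d$ has the unique solution (3.3). This proves (a), and (b) follows from Theorem 2.4.

If $d\equiv0$, then $g\equiv0$. Hence $w\equiv0$ by (2.4), and $V\equiv0$ by Theorem 2.1. Finally, $D$ is even, of exponential type, and bounded on $\mathbf R$. If it were polynomially bounded on the imaginary axis, the Phragmén–Lindelöf principle in each quadrant would make it a polynomial. It would then be constant, which gives $d\equiv0$. ∎

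By (2.7), condition (3.4) is an explicit equation in $D$ and $h$. If $J$ is admissible and (3.4) fails, a potential still exists, but its boundary parameter differs from the one used for the free equation.

## 4. THE INVERSE PROBLEM WITH ONE CONSTANT MISSING

We first remove $\gamma$ from the data. Fix $h\in\mathbf R$ and a nonzero $V\in\mathcal A_b$ with Jost function $J$. By Theorem 3.1(a), replacing $D$ by $tD$ replaces $J$ by
$$J_t:=J_0+tG,\qquad G:=J-J_0\not\equiv0.\tag{4.1}$$
A subscript $t$ marks the quantities associated with $J_t$. Since $J_0$ is reduced, $H(J_t)$ extends to a meromorphic function of $t\in\mathbf C$. We will show that this function is not identically $h$, which requires two preparations.

**Proposition 4.1** *Let $J_t=h-ik+t(1+\hat g)$ with $g$ real. Let $R\ge0$, and suppose $|\hat g(k)|\le1/2$ for real $k$ with $|k|\ge R$. Then*
$$\frac1\pi\int_{|k|>R}\Lambda(X_t(k))\,dk=|t|+o(|t|),\qquad t\to\pm\infty.$$

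PROOF: Put $k=|t|y$. Then $X_t=y^2/|z-iy|^2$, where $z=h/|t|\pm(1+\hat g(|t|y))$. For large $|t|$ we have $|\operatorname{Re}z|\ge1/4$ and $|z|\le2$ on the range of integration. Moreover, $z\to\pm1$ for each $y\ne0$.

Hence $\Lambda(X_t)$ is at most $C(1+|\log|y||)$ for $|y|\le4$, and at most $C/y^2$ for $|y|>4$. By dominated convergence, the left-hand side divided by $|t|$ tends to
$$\frac1\pi\int_{-\infty}^\infty\Big[\log\Big(1+\frac1{y^2}\Big)-\frac1{1+y^2}\Big]dy=1.\qquad∎$$

**Proposition 4.2** *If $H(J_t)\equiv h$ for the family (4.1), then $J_t$ is admissible for every real $t$.*

PROOF: Let $T$ be the set of real $t$ for which $J_t$ is admissible. It contains $0$, and we show that it is open and closed.

Let $t_0\in T$ and let $t$ be real and close to $t_0$. Then $J_t$ is reduced. Its zeros in $\overline{\mathbf C^+}$ stay bounded, so they lie in small discs centered at the zeros of $J_{t_0}$ in $\overline{\mathbf C^+}$. Each disc contains exactly one zero, which is imaginary by symmetry. Inequality (2.6) persists near each $i\kappa_j$.

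If $J_{t_0}(0)=0$, a new zero $i\kappa$ with small $\kappa>0$ may appear. The real function $j(y):=J_t(iy)$ has nonvanishing derivative near $0$, so $j(-\kappa)$ and $j'(\kappa)$ have opposite signs. The quantity in (2.6) equals $-4\kappa^2/[j'(\kappa)j(-\kappa)]$ and is therefore positive. Thus $T$ is open.

Now let $t_n\in T$ converge to $t_*$ from one side. Suppose that $w_t$ has a pole of order $r\ge1$ at $t_*$, with leading coefficient $w_*\ne0$. Then $w_*$ solves the homogeneous form of (2.4). So it is absolutely continuous, $w_*(2b)=0$, and $\{J_{t_*},\hat w_*\}=0$. Our hypothesis says that $w_t(0)=tW/2$, so we also have $w_*(0)=0$.

By (2.1), the even function $M_*:=\hat w_*/J_{t_*}$ is $o(k^{-2})$ at infinity. It is therefore a nonzero rational function of $\lambda$, asymptotic to $a\lambda^{-m}$ with $a\neq0$ and $m\ge2$. The imaginary part of such a function takes both signs in $\operatorname{Im}\lambda>0$. However, $M_*$ is the limit of $(t_n-t_*)^rM_{t_n}$ away from the zeros of $J_{t_*}$. This contradicts Theorem 2.4(b).

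Hence $w_t$ is regular at $t_*$, and (2.3) holds there by continuity. So $J_{t_*}$ is reduced. Condition (b) of Theorem 2.4 passes to the limit, and thus $t_*\in T$. ∎

**Theorem 4.3** *Let $\theta\in(0,\pi)$ and let $V\in\mathcal A_b$ be nonzero. Consider all $\tilde V\in\mathcal A$ with $\Sigma(\tilde V,\theta)=\Sigma(V,\theta)$. They belong to $\mathcal A_b$, and their constants $\tilde\gamma$ are distinct and have no accumulation point in $\mathbf R$. In particular, only finitely many of them lie in any bounded subset of $L^1$.*

PROOF: By (1.4) we have $\tilde D=tD$ with $t=\tilde\gamma/\gamma$. Theorem 3.1(a), applied with a common bound for the two supports, gives $\tilde J=J_t$. By the existence and uniqueness in Theorem 2.4, $\tilde V$ lies in $\mathcal A_b$ and is determined by $t$, and $H(J_t)=h$. At a point where $D(k)\neq0$, the value $\tilde D(k)$ is bounded on bounded subsets of $\mathcal A_b$. Hence it suffices to show that the values of $t$ do not accumulate.

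Suppose they do. Then $H(J_t)\equiv h$, and by Proposition 4.2 every real $t$ gives an admissible $J_t$. We derive a contradiction in each of two cases.

*The case $W=0$.* Put $\delta(\kappa):=G(i\kappa)/(h+\kappa)$ for $\kappa>0$, $\kappa\ne|h|$, so that
$$J_t(i\kappa)=(h+\kappa)(1+t\,\delta(\kappa)).$$
Every critical point of $\delta$ is a zero of $\delta$. Otherwise $t=-1/\delta(\kappa)$ would give $J_t$ a multiple zero in $\mathbf C^+$.

The function $\delta$ is real analytic, vanishes on no interval, and tends to $0$ at infinity. A zero in $(|h|,\infty)$ would be followed by a nonzero extremum, so $\delta$ has no zero there. For the same reason it has at most one zero in $(0,|h|)$. By Rolle's theorem it takes each value at most twice in $(0,|h|)$.

Let $|t|\to\infty$ with the sign for which $t\delta>0$ on $(|h|,\infty)$. Then $J_t$ has at most three zeros in $\mathbf C^+$, all with $\kappa_j\le|h|$. Since $c=h$, formula (2.7) gives
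$$\frac1\pi\int_{-\infty}^\infty\Lambda(X_t)\,dk\le h+12|h|.$$
But $X_t\to0$ almost everywhere, so $\Lambda(X_t)\to+\infty$ almost everywhere. This contradicts Fatou's lemma.

*The case $W\ne0$.* After rescaling $t$ we may assume $G=1+\hat g$. Choose $R>0$ such that $|\hat g|\le1/2$ for $k\in\overline{\mathbf C^+}$ with $|k|\ge R$, and such that $G\ne0$ on the circle $|k|=R$. For real $t$ define
$$m(t):=\frac1\pi\int_{-R}^RX_t(k)\,dk+\sum_{\kappa_j<R}\nu_j>0.\tag{4.2}$$
Put $s:=1/t$ and $\Phi_s:=sJ_t=G+sJ_0$.

For small $s$, the function $\Phi_s$ has a fixed number of zeros in $|k|<R$, and they stay away from the circle. Its quotient by the monic polynomial with these zeros is uniformly bounded above and below in modulus on the disc. Hence $\int_{-R}^R\log X_t\,dk=O(\log|t|)$.

For large positive $t$ we have $\operatorname{Re}J_t\ge h+t/2>0$ when $k\in\overline{\mathbf C^+}$ and $|k|\ge R$. So all $\kappa_j$ are less than $R$, and $\sum\kappa_j=O(1)$. Now (2.7) and Proposition 4.1 give $h=2(h+t)-m(t)-t+o(t)$, that is,
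$$m(t)=t+o(t),\qquad t\to+\infty.\tag{4.3}$$

We next show that for large real $|t|$, of either sign, $m(t)$ is given by a single function meromorphic at $t=\infty$. Move the path in (4.2) to the lower semicircle $C$ from $-R$ to $R$. The poles crossed are the zeros of $J_t$ in the lower half disc and the points $-i\kappa_j$ with $\kappa_j<R$. Using (2.6) and the evenness of $X_t$, we find
$$m(t)=\frac{s^2}\pi\int_C\frac{k^2\,dk}{\Phi_s(k)\Phi_s(-k)}-2is^2\sum_{\substack{\Phi_s(z)=0\\0<|z|<R}}\frac{z^2}{\dot\Phi_s(z)\,\Phi_s(-z)}.\tag{4.4}$$
The integral is analytic at $s=0$.

A multiple zero of $\Phi_s$ is a zero of $\dot GJ_0-G\dot J_0\not\equiv0$. A common nonzero zero of $\Phi_s(\pm k)$ is a zero of $\{G,J_0\}\not\equiv0$. In either case there are finitely many candidates in the disc, and each occurs for at most one $s$. Thus the denominators in the sum do not vanish for small complex $s\ne0$.

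The zeros $z$ are convergent Puiseux series in $s$. The sum is therefore single valued with at most power growth as $s\to0$, so it is meromorphic at $s=0$. By (4.3), the right-hand side of (4.4) equals $1/s+O(1)$. Hence $m(t)<0$ for large negative $t$, which contradicts (4.2). ∎

We now keep $\gamma$ and remove $\theta$ from the data.

**Theorem 4.4** *Let $D$ be the characteristic function of a nonzero potential in $\mathcal A_b$ with a non-Dirichlet boundary condition. Consider all pairs $(V,h)\in\mathcal A\times\mathbf R$ with characteristic function $D$. Their values of $h$ are distinct and have no accumulation point in $\mathbf R$.*

PROOF: Distinctness follows from Theorem 3.1(b). For $h\in\mathbf C$ let $J^h\in\mathcal J$ be given by (3.3). This is an entire family. Taking the Fourier transform in (3.3) gives
$$(h+ik)\,J^h(k)=Q(k)-Q(ih),\qquad Q(k):=k^2+ik\,[d_0+\hat d(k)].\tag{4.5}$$
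Suppose the values of $h$ accumulate. Then Proposition 2.3(b) gives $H(J^h)=h$, or equivalently $w(0)=d_0$, for every complex $h$ such that $J^h$ is reduced.

By Theorem 3.1(c), $Q$ is transcendental. By Picard's theorem we can choose a number $\zeta$ outside the countable set $\{Q(z):zD(z)=0\}$ such that $P:=Q-\zeta$ has three distinct zeros $ih_1,ih_2,ih_3$. Since $P(k)-P(-k)=2ikD(k)$, the function $P$ is reduced. By (4.5), so is each $J^{h_j}=P/(h_j+ik)$.

Let $f_j$ be the corresponding solutions of (2.3), and put $\phi_j:=(h_j+ik)f_j$. Then
$$\{P,\phi_j\}=-2ik\,(k^2+h_j^2),\qquad \phi_j(k)=ik+h_j-d_0+o(1)\quad\text{in }\overline{\mathbf C^+}.$$
Choose $(a_1,a_2,a_3)\ne0$ with $\sum a_j=\sum a_jh_j^2=0$, and put $\phi:=\sum a_j\phi_j$. We have $\{P,\phi\}=0$, and $\phi\to\sum a_jh_j$ at infinity in $\overline{\mathbf C^+}$. Proposition 2.2 gives $\phi\equiv0$, so $\sum a_jh_j=0$ as well. This is impossible, because the Vandermonde matrix of $h_1,h_2,h_3$ is invertible. ∎

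## 5. THE INVERSE PROBLEM WITH TWO SETS OF TRANSMISSION EIGENVALUES

In this section no constant is given. The subscripts $1$ and $2$ refer to two boundary conditions, and we write
$$U_j:=h_j-ik,\qquad G_j:=J_j-U_j,\qquad \omega:=h_1-h_2.$$

**Theorem 5.1** *Let $V\in\mathcal A$ be nonzero and let $\theta_1\ne\theta_2$ belong to $(0,\pi)$. Then $\Sigma(V,\theta_1)$ and $\Sigma(V,\theta_2)$ uniquely determine $V$, $\theta_1$, and $\theta_2$.*

PROOF: Since $J_1=J_2+\omega f$, equation (2.3) gives
$$\{J_1,J_2\}=\{U_1,U_2\}=2ik\omega.\tag{5.1}$$
Direct expansion shows that
$$J_1U_1\{J_2,U_2\}-J_2U_2\{J_1,U_1\}=J_1J_2\{U_1,U_2\}-U_1U_2\{J_1,J_2\}.$$
By (3.1) and (5.1), this reads
$$J_1U_1D_2-J_2U_2D_1=\omega\,(J_1J_2-U_1U_2).\tag{5.2}$$
The right-hand side is polynomially bounded in $\mathbf C^+$, whereas $D_2$ is not. We use this to reconstruct everything from the products $E_1$ and $E_2$ in (1.4).

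(a) By Theorem 3.1(c), choose $\eta_n\to+\infty$ with $|E_2(i\eta_n)|\ge\eta_n^{\,n}$. At $k=i\eta_n$, equation (5.2) gives
$$\frac{D_1}{D_2}=\frac{J_1U_1}{J_2U_2}+O(\eta_n^{-m})\qquad\text{for every }m.\tag{5.3}$$

(b) By (2.8) we have $J_2(i\eta)/f(i\eta)=\eta+h_2+o(1)$. Hence $J_1/J_2=1+\omega f/J_2=U_1/U_2+o(\eta^{-2})$, and so
$$\log\frac{\gamma_1E_1(i\eta_n)}{\gamma_2E_2(i\eta_n)}=\frac{2\omega}{\eta_n}-\frac{\omega\,(h_1+h_2)}{\eta_n^2}+o(\eta_n^{-2}).\tag{5.4}$$
Successive limits give $\gamma_1/\gamma_2$, then $\omega\ne0$, and then $h_1+h_2$. Thus $\theta_1$ and $\theta_2$ are determined.

(c) The functions $D_j/\gamma_2$ are now known, so Theorem 3.1(a) yields $Y_j:=G_j/\gamma_2$. Equation (5.1) becomes
$$\{U_1,Y_2\}+\{Y_1,U_2\}+\gamma_2\{Y_1,Y_2\}=0.\tag{5.5}$$
This determines $\gamma_2$, provided $\{Y_1,Y_2\}\not\equiv0$.

(d) To verify that proviso, put $u(k):=f'(k,0)+ikf(k,0)-2ik$. Expanding the brackets gives
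$$\{U_1,G_2\}+\{G_1,U_2\}=\omega\,[u(k)-u(-k)].\tag{5.6}$$
If $\{Y_1,Y_2\}\equiv0$, then $u$ is even by (5.5) and (5.6). By (2.1) and (2.2) we have $u\to-W$ in $\overline{\mathbf C^+}$, so $u\equiv-W$.

For real $k$, the Wronskian of $f(\pm k,x)$ gives
$$|f'(k,0)-ikf(k,0)|^2=|f'(k,0)+ikf(k,0)|^2-4k^2=W^2.$$
The left-hand side tends to $0$ as $k\to\infty$. Hence $W=0$ and $f'(k,0)=ikf(k,0)$. Together with $u\equiv0$, this gives $f\equiv1$ and so $V\equiv0$, a contradiction.

(e) We now know $J_j=U_j+\gamma_2Y_j$, and hence $f=(J_1-J_2)/\omega$. By Theorem 2.1 this determines $V$, which can be computed from the Marchenko equation [11,12]. ∎

## 6. EXAMPLES

The first example is an elementary instance of nonuniqueness. The other two show that the discrete sets in Theorems 4.3 and 4.4 can be infinite.

**Example 6.1** Let $b=1$, $h=0$, and $\beta\in(\pi,3\pi/2)$. Put
$$y_1:=\cos\pi x,\qquad y_2:=\sin\beta x,\qquad \tau:=y_1y_2'-y_1'y_2.$$
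Then $\tau'=(\pi^2-\beta^2)y_1y_2$. The function $\tau$ is positive at $0$, at $1$, and at its interior critical points $1/2$ and $\pi/\beta$. Thus
$$V_\beta(x):=-2\,(\log\tau)''(x),\qquad 0\le x\le1,$$
extended by zero, belongs to $\mathcal A_1$.

Let $L\psi=\psi''+p\psi'+q\psi$ be the operator annihilating $y_1$ and $y_2$, so that $p=-\tau'/\tau$. By Crum's theorem [7], $L$ maps solutions of $-\psi''=k^2\psi$ to solutions of (1.1) on $[0,1]$ with $V=V_\beta$. For such $\psi$,
$$\psi\,(L\psi)'-\psi'\,L\psi=q'\psi^2+p'\psi\psi'-p\,(k^2\psi^2+\psi'^2).\tag{6.1}$$
From $Ly_1=Ly_2=0$ we get $p(0)=q'(0)=0$, $q(0)=\pi^2$, and $q(0)+p'(0)=\beta^2$. Hence $\varphi=L(\cos kx)/(\pi^2-k^2)$.

Using $\psi=y_1$ and $\psi=y_2$ in (6.1) at $x=1$ gives $q'(1)=\pi^2p(1)$ and $p'(1)=\sigma\,p(1)$, where
$$p(1)=\frac{(\beta^2-\pi^2)\tan\beta}{\beta},\qquad \sigma=\sigma(\beta):=\frac{\beta^2-\pi^2\sin^2\beta}{\beta\sin\beta\cos\beta}.$$
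Therefore
$$D(k)=p(1)\,\frac{k^2-\pi^2\cos^2k+\sigma k\sin k\cos k}{k^2-\pi^2}.\tag{6.2}$$
Since $\sigma\to+\infty$ at both ends of $(\pi,3\pi/2)$, there are $\beta\ne\tilde\beta$ with $\sigma(\beta)=\sigma(\tilde\beta)$. Then $V_\beta$ and $V_{\tilde\beta}$ have the same transmission eigenvalues. They are distinct, because $\gamma=p(1)$ increases strictly with $\beta$.

**Example 6.2** For any $h\in\mathbf R$ and $b>0$, we construct infinitely many potentials in $\mathcal A_b$ with the same transmission eigenvalues for this $h$. For large positive $t$ let
$$J_t:=h-ik-t(1+\hat g),\qquad g(x):=\frac{\sin\log(2b-x)}{4b}.$$
By (3.1) the corresponding functions $D$ are proportional to each other. So it suffices to find arbitrarily large $t$ for which $J_t$ is admissible and $H(J_t)=h$.

We have $\|g\|_1\le1/2$. By Rouché's theorem, comparing with $h-t-ik$, the function $J_t$ has exactly one zero in $\overline{\mathbf C^+}$. This zero is simple and has the form $i\kappa(t)$, with $\kappa(t)$ continuous. From $\kappa=t(1+\hat g(i\kappa))-h$ we get $\kappa(t)/t\to1$, and then $\dot J_t(i\kappa)\to-i$. Put
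$$B(t):=-J_t(-i\kappa)=\kappa-h+t\,[1+\hat g(-i\kappa)].$$
By (2.6), $J_t$ is admissible whenever $B(t)>0$. For such $t$, formula (2.7) and Proposition 4.1 give
$$H(J_t)=t+o(t)-\frac{4t^2\,(1+o(1))}{B(t)}.\tag{6.3}$$

In terms of Euler's gamma function,
$$\hat g(-i\kappa)=\frac{e^{2b\kappa}}{4b\kappa}\operatorname{Im}\big[\Gamma(1+i)\,\kappa^{-i}\big]+O(1),\qquad\kappa\to+\infty.$$
This is unbounded both above and below. So there are arbitrarily large $t'$ with $B(t')\ge10t'$, and (6.3) gives $H(J_{t'})>h$. Each such $t'$ is followed by a first zero $t''$ of $B$.

On $[t',t'')$ the function $J_t$ is admissible and $H(J_t)$ is continuous. By (6.3), $H(J_t)\to-\infty$ as $t\to t''$. Hence $H(J_t)=h$ for some $t\in(t',t'')$. The resulting potentials are distinct for distinct $t$, since $W=-2t$.

**Example 6.3** For any real $a\ne0$, the function
$$D(k)=a\int_0^{2b}\sin(\log y)\,\frac{\sin ky}{k}\,dy$$
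is the characteristic function of infinitely many pairs $(V,h)$. Here $d_0=0$ and $d(x)=a\int_x^{2b}\sin(\log y)\,dy$. For $h>0$, formula (3.3) gives
$$g(x)=a\int_x^{2b}e^{-h(y-x)}\sin(\log y)\,dy,\qquad\|g\|_\infty\le\frac{|a|}h.$$
For large $h$ we have $\operatorname{Re}J>0$ in $\overline{\mathbf C^+}$, so $J$ is admissible. Since $c=h$, equation (2.4) can be written as
$$w(x)=\int_x^{2b}e^{-h(y-x)}(g+r_w)(y)\,dy.$$
It follows that $\|w\|_\infty=O(h^{-2})$ and $\|r_w\|_\infty=O(h^{-3})$. Therefore, as $h\to+\infty$,
$$\begin{aligned}h-H(J)=w(0)&=a\int_0^{2b}y\,e^{-hy}\sin(\log y)\,dy+O(h^{-4})\\&=\frac a{h^2}\operatorname{Im}\big[\Gamma(2+i)\,h^{-i}\big]+O(h^{-4}).\end{aligned}$$
This continuous function changes sign infinitely often, so (3.4) holds along a sequence $h_n\to+\infty$. The corresponding potentials are distinct, since (5.4) excludes $D_1\equiv D_2$ for a single potential.

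The zeros of $D$ do not depend on $a$. Thus, when both constants are removed, a single set of transmission eigenvalues can be compatible with every nonzero real $\gamma$.

## 7. THE DIRICHLET CASE

For $\theta=\pi$, the solutions in (1.3) are normalized by $\varphi(k,0)=0$ and $\varphi'(k,0)=1$. The roles of $J$ and $J_0$ are taken by $f$ and $1$, and (3.1) becomes
$$D(k)=\frac{\{f,1\}}{2ik}=\int_0^{2b}w(x)\,\frac{\sin kx}k\,dx.\tag{7.1}$$
Thus $D$ determines $f-1$ linearly. If $V\not\equiv0$, then $D$ is nonzero and tends to $0$ on $\mathbf R$. It is therefore not a polynomial, and the growth statement in Theorem 3.1(c) holds with the same proof.

There is no analog of (3.4), and Theorem 4.3 fails, in agreement with [6]. Indeed, if $t$ is real and $|t|\,\|w\|_1<1$, then $1+t\hat w$ has no zeros in $\overline{\mathbf C^+}$. Theorem 2.1 then gives a potential with characteristic function $tD$. Theorem 5.1, on the other hand, extends to this case.

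**Theorem 7.1** *Let $V\in\mathcal A$ be nonzero and let $\theta_1\ne\theta_2$ belong to $(0,\pi]$. Then $\Sigma(V,\theta_1)$ and $\Sigma(V,\theta_2)$ uniquely determine $V$, $\theta_1$, and $\theta_2$. It need not be known whether one of the conditions is the Dirichlet condition.*

PROOF: If $\theta_j=\pi$, put $J_j:=f$ and $U_j:=1$. Put $\omega:=-1$ if $\theta_2=\pi$, and $\omega:=1$ if $\theta_1=\pi$. Then (5.1)–(5.3), (5.5), and (5.6) hold by the same computations.

If $\theta_2=\pi$, then (5.3) and (2.8) give
$$\frac{\gamma_1E_1(i\eta_n)}{\gamma_2E_2(i\eta_n)}=(\eta_n+h_1)^2+o(\eta_n).\tag{7.2}$$
If $\theta_1=\pi$, the same formula holds with the indices interchanged. Hence $|E_1/E_2|$ tends along $i\eta_n$ to $\infty$ if $\theta_2=\pi$, to $0$ if $\theta_1=\pi$, and to a finite nonzero limit otherwise. So the data identify the case.

In the two new cases, (7.2) yields $\gamma_1/\gamma_2$ and the remaining boundary parameter. Steps (c)–(e) of Section 5 then apply, with (7.1) replacing Theorem 3.1(a) for the Dirichlet condition. In step (e), $f$ is now one of the $J_j$. ∎

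Theorem 7.1 becomes false if a single eigenvalue may be omitted, even when both boundary conditions are known. Take $V_\beta$ and $V_{\tilde\beta}$ from Example 6.1, which have the same transmission eigenvalues for $\theta_1=\pi/2$. For $\theta_2=\pi$ we have $\varphi=L(k^{-1}\sin kx)/(\beta^2-k^2)$, and (6.1) gives
$$D_2(k)=p(1)\,\frac{k^2-\pi^2\sin^2k-\sigma k\sin k\cos k}{k^2\,(k^2-\beta^2)}.$$
The numerator is the same for $\beta$ and $\tilde\beta$, and it vanishes at both $k=\beta$ and $k=\tilde\beta$. Hence $\Sigma(V_\beta,\pi)$ with one copy of $\tilde\beta^2$ removed coincides with $\Sigma(V_{\tilde\beta},\pi)$ with one copy of $\beta^2$ removed.
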